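\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\setlist[enumerate]{leftmargin=*,itemsep=4pt,topsep=4pt}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\HH}{\mathcal H}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\DD}{\mathcal D}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Vect}{Vec}

\title{A Haagerup VOA in the moonshine module}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the moonshine module $V^\natural$ has a unitary, strongly rational conformal subalgebra whose module category is the Haagerup double $Z(\HH_3)$. The same holds for the vertex operator algebra of every even unimodular lattice of rank $8$, $16$ or $24$, and for its orbifold by $-1$. We also show that the Haagerup double has a unitary, strongly rational realization with no weight-one fields exactly at the central charges $24,32,40,\dots$. The proof starts from Riesen's algebra at $c=8$. It uses a construction of $V^\natural$ as an icosahedral orbifold of $V_{E_8}^{\otimes3}$, a factorization of module categories, and a residue identity for characters.
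\end{abstract}

The aim of this article is to realize the Haagerup double inside the moonshine module, and to determine when it can be realized without currents.

Let $\HH_1,\HH_2,\HH_3$ be the three fusion categories in the Haagerup Morita class \cite{GS}, and let $\ZZ=Z(\HH_3)$ be their common center. By a \emph{Haagerup VOA} we mean a unitary, strongly rational vertex operator algebra $V$ with a ribbon equivalence $\Rep(V)\simeq\ZZ$. If $H$ is a holomorphic extension of $V$, we write $\Rep(V)_H$ for the fusion category of modules over the algebra $H$ in $\Rep(V)$. It is the category of symmetries of $H$ that fix $V$.

Riesen \cite{Rie} found a Haagerup VOA inside $V_{E_8}$ whose weight-one Lie algebra is $\mathfrak{sl}_2\oplus\mathfrak{sl}_2$. For an even unimodular positive definite lattice $\Gamma$, let $\widetilde V_\Gamma\supset V_\Gamma^+$ be the holomorphic orbifold of $V_\Gamma$ by a lift of $-1$ \cite{FLM,DGM}. Thus $V^\natural=\widetilde V_\Lambda$, where $\Lambda$ is the Leech lattice. We extend Riesen's theorem as follows.

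\begin{theorem}\label{main}
Let $\HH$ be any one of $\HH_1,\HH_2,\HH_3$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For $k=1,2,3$ there is a unitary, strongly rational conformal subalgebra $V\subset V^\natural$ with a ribbon equivalence and a tensor equivalence
\[
\Rep(V)\simeq Z(\HH_3)^{\boxtimes k},\qquad \Rep(V)_{V^\natural}\simeq\HH^{\boxtimes k}.
\]
\item Let $\Gamma$ be an even unimodular lattice of rank $8$, $16$ or $24$, and let $H$ be $V_\Gamma$ or $\widetilde V_\Gamma$. Then $H$ is a conformal extension of a Haagerup VOA $V$ with $\Rep(V)_H\simeq\HH$.
\item A Haagerup VOA of central charge $c$ with $V_1=0$ exists if and only if $c\in\{24,32,40,\dots\}$.
\end{enumerate}
\end{theorem}

Evans and Gannon \cite{EG} predicted a realization at $c=8$ and found its possible characters. Constructions were given independently by Jiao \cite{Jiao}, Riesen \cite{Rie} and Huang \cite{Hua}, and were compared by Dong, Jiao and Xu \cite{DJX}. Arhancet showed that there are exactly two Haagerup VOAs at $c=8$, each with six currents \cite{Arh1,Arh3}. He also studied their holomorphic extensions \cite{Arh2} and Haagerup symmetry in a lattice theory of rank six \cite{Arh4}.

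Tensoring these algebras with holomorphic VOAs raises $c$, but it keeps their currents, so it gives neither (a) nor (c). Part (b) covers $39$ of the $71$ entries of Schellekens' list at $c=24$ \cite{DGM,Sch}. We do not decide the other $32$.

\section*{AI Disclosure}

The arguments and text of this article were produced by an AI model. No machine computation is used in the new arguments. The existence of the $c=8$ algebra, whose proof is computer-assisted, is taken from the literature.

\section*{Structure of the proof and quoted results}

The currents of Riesen's algebra generate a compact group $K$ of automorphisms of $V_{E_8}$. We first show that each holomorphic VOA in Theorem~\ref{main} contains $V_{E_8}^G$ for some finite subgroup $G\subset K$. We then show that the Haagerup symmetry passes to every holomorphic extension of such a fixed-point algebra tensored with a unitary, strongly rational VOA.

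We use the following results. Among their sources, \cite{Rie}, \cite{Rie2} and \cite{OA} are recent preprints.

\begin{enumerate}[label=(R\arabic*)]
\item \textbf{The algebra at $c=8$} \cite{Rie}; see also \cite{Hua,DJX,Arh3}. There is a Haagerup VOA $U$ of central charge $8$ with $U_1=\mathfrak{sl}_2\oplus\mathfrak{sl}_2$, at levels $1$ and $39$. Its nonvacuum simple modules have lowest weights
\[
1,\ 1,\ 1,\ \tfrac13,\ \tfrac23,\ \tfrac5{13},\ \tfrac6{13},\ \tfrac7{13},\ \tfrac8{13},\ \tfrac{11}{13},\ \tfrac{15}{13}.
\]

\item \textbf{Extensions.} Let $A$ be unitary and strongly rational. Then its simple modules are unitary and $\Rep(A)$ is a unitary modular category \cite{OA}. In particular, the nonvacuum lowest weights are positive. Simple CFT-type conformal extensions $B\supset A$ correspond to connected \'etale algebras in $\Rep(A)$. Each such $B$ is unitary and strongly rational, and $\Rep(B)$ is the ribbon category of local modules over the algebra \cite{HKL,CKM,CGGH}. Thus $B$ is holomorphic exactly when the algebra is Lagrangian \cite{DMNO}.

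\item \textbf{Fixed points.} Let $G$ be a finite group of unitary automorphisms of such an $A$. Then the unitary VOA $A^G$ is strongly rational. This is \cite{CM} for solvable $G$, and \cite[Corollary~7.1]{Rie2} with \cite[Corollary~4.23]{McR2} in general. Taking invariants, and restricting intertwining operators to them, gives a braided equivalence from the $G$-equivariantization of the category of twisted $A$-modules to $\Rep(A^G)$ \cite{Kir,McR1}.

If $A$ is holomorphic, it has one simple $g$-twisted module $A(g)$ for each $g\in G$, and $\Rep(A^G)\simeq Z(\Vect_G^\alpha)$ for some $\alpha\in H^3(G,\C^\times)$. The simple objects supported on the conjugacy class of $g$ are the simple $A^G$-summands of $A(g)$ \cite{DNR}.

\item \textbf{Recognition.} Let $H$ be a strongly rational holomorphic VOA. If $c=8$, then $H\cong V_{E_8}$. If $c=24$ and $0<\dim H_1\le24$, then $H\cong V_\Lambda$ \cite{DM}. If $c=24$, $H_1=0$ and $H$ contains two orthogonal Ising vectors, then $H\cong V^\natural$ \cite[Appendix]{ALY}. Here an Ising vector is a Virasoro vector generating the simple Virasoro VOA of central charge $1/2$.
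\end{enumerate}

We also use the twisted modules for inner automorphisms of a lattice VOA. If $\Gamma$ is even unimodular of rank $r$ and $g=\exp(2\pi i\mu_{(0)})$ with $\mu\in\Gamma\otimes\Q$, then
\begin{equation}\label{twisted}
\operatorname{tr}_{V_\Gamma(g)}q^{L_0}=\prod_{j\ge1}(1-q^j)^{-r}\sum_{\lambda\in\Gamma+\mu}q^{(\lambda,\lambda)/2}.
\end{equation}
The norm of a vector $\lambda$ means $(\lambda,\lambda)$. Facts about Niemeier lattices and codes are taken from \cite{CS}.

\section*{The explicit subgroups}

Fix $\HH$. Since $Z(\HH)\simeq\ZZ$, there is a Lagrangian algebra $E$ in $\Rep(U)$ with $\Rep(U)_E\simeq\HH$ \cite{DMNO}. By (R2) and (R4), it is a unitary extension of $U$ isomorphic to $V_{E_8}$.

The zero modes of the compact form of $U_1$ integrate to an action of $SU(2)\times SU(2)$ on every $U$-module. Let $K$ be the image of this group in $\operatorname{Aut}(U)$.

\begin{lemma}\label{action}
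The action on every $U$-module factors through $K$. It commutes with module maps, and
\[
g\,\mathcal Y(w,z)\,g^{-1}=\mathcal Y(gw,z)
\]
for every $g\in K$ and every intertwining operator $\mathcal Y$.
\end{lemma}

\begin{proof}
For $a\in U_1$, the operator $a_{(0)}$ commutes with module maps, and $[a_{(0)},\mathcal Y(w,z)]=\mathcal Y(a_{(0)}w,z)$. Exponentiating gives the last two assertions for $SU(2)\times SU(2)$. An element acting trivially on $U$ therefore defines a monoidal automorphism of the identity functor of $\ZZ$. In a modular category these automorphisms correspond to invertible objects \cite{GN}, and the unit is the only invertible object of $\ZZ$. So that element acts trivially on all modules.
\end{proof}

In particular, $K$ is a group of unitary automorphisms of $E$. Let $\mathfrak s\subset U_1$ be the diagonal $\mathfrak{sl}_2$. It has level $1+39=40$, so its Dynkin index in $E_1=\mathfrak e_8$ is $40$.

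There is exactly one conjugacy class of $\mathfrak{sl}_2$ subalgebras of $\mathfrak e_8$ with this index \cite{Dyn}, namely the one now called $E_8(a_7)$. Its standard semisimple element is $2\varpi$, where $\varpi$ is the fundamental weight dual to $\alpha_5$. We use Bourbaki's numbering: the nodes $1,3,4,5,6,7,8$ form a chain and node $2$ is joined to node $4$. We have $(\varpi,\varpi)=20$, and the eigenspaces of $\varpi$ on $\mathfrak e_8$ have the following dimensions:
\begin{equation}\label{grading}
\begin{array}{c|cccccc}
\text{eigenvalue}&0&\pm1&\pm2&\pm3&\pm4&\pm5\\\hline
\text{dimension}&40&40&30&20&10&4.
\end{array}
\end{equation}

Since $\varpi$ lies in the $E_8$ lattice, $\mathfrak s$ generates a subgroup $SO(3)\subset K$. Let
\[
F\subset I\subset SO(3)
\]
be a Klein four-group and the rotation group of the icosahedron. Every nontrivial element of $I$ has order $2$, $3$ or $5$. This icosahedral subgroup of $E_8$, and part (a) of the next lemma, are well known in Lie theory; see \cite{Lus}.

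\begin{lemma}\label{data}
\begin{enumerate}[label=\textup{(\alph*)}]
\item $E_1^I=0$.
\item $E^I$ contains an Ising vector.
\item If $g\in I$ has order $n>1$, then the weights of $E(g)$ lie in $h_n+\frac1n\Z_{\ge0}$, where
\[
h_2=\tfrac12,\qquad h_3=\tfrac49,\qquad h_5=\tfrac25.
\]
The space of weight $h_n$ has dimension at most $9$ for $n=3$, and at most $5$ for $n=5$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By \eqref{grading}, the $SO(3)$-module $E_1$ contains only the spins $1,\dots,5$. The first nonconstant harmonic polynomial invariant under $I$ has degree $6$, so none of these spins has an invariant vector.

(b) Let $\mathfrak{so}_3$ act on $\R^{15}=\R^3\oplus\R^5\oplus\R^7$, irreducibly on each summand. Its index in $\mathfrak{so}_{15}\subset\mathfrak{so}_{16}\subset\mathfrak e_8$ is $2+10+28=40$, so it is conjugate to $\mathfrak s$. The Sugawara vector of this level-one $\mathfrak{so}_{15}$ has central charge $15/2$. Subtracting it from the conformal vector of $E$ leaves a Virasoro vector of central charge $1/2$, which is fixed by $\mathfrak{so}_{15}$. It is an Ising vector by unitarity.

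(c) Up to conjugacy, $g=\exp(2\pi i m\varpi_{(0)}/n)$, where $m=1$, or $m=2$ and $n=5$. By \eqref{grading}, the number of root spaces on which $g$ acts trivially is $112$, $72$, $40$ for $n=2,3,5$ respectively.

Let $\nu\in m\varpi+nE_8$. Then $g$ acts trivially on the root space of every root orthogonal to $\nu$, so $\nu\ne0$. Also $(\nu,\nu)\equiv20m^2\pmod{2n}$.
\begin{itemize}
\item If $n=2$, then $(\nu,\nu)\in4+4\Z_{\ge0}$.
\item If $n=3$, then $\nu$ is not a root, because a root is orthogonal to $126$ roots. Hence $(\nu,\nu)\in8+6\Z_{\ge0}$.
\item If $n=5$, then $(\nu,\nu)\ne10$. Indeed, the Weyl orbit of $(3,1,0^6)$ has $|W(E_8)|/|W(D_6)|=30240=240\sigma_3(5)$ elements. It therefore contains all vectors of norm $10$, and each of them is orthogonal to $60$ roots. Hence $(\nu,\nu)\in20+10\Z_{\ge0}$.
\end{itemize}
By \eqref{twisted}, the weights of $E(g)$ have the form $(\nu,\nu)/2n^2+j$ with $j\in\Z_{\ge0}$. This proves the first assertion.

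Suppose $r>0$ of the vectors $\nu$ have norm $b=2n^2h_n$. The difference of any two has norm at least $2n^2$, so their inner product is at most $b-n^2$. The norm of their sum then gives
\[
0\le r\bigl(b+(r-1)(b-n^2)\bigr).
\]
For $(n,b)=(3,8)$ this says $r\le9$, and for $(n,b)=(5,20)$ it says $r\le5$.
\end{proof}

\section*{Holomorphic extensions of the fixed-point algebras}

We say that a holomorphic VOA $H$ has property $(\ast)$ if there is a conformal inclusion
\[
E^G\otimes D\subset H
\]
with $G\subset K$ finite and $D$ unitary and strongly rational. We allow $D=\C$. In this section we prove $(\ast)$ for every $H$ in Theorem~\ref{main}(b).

\subsection*{1. Gauging $I$ and $F$}

The next lemma is a case of the orbifold construction for a group with trivial anomaly; compare \cite{EG2}.

\begin{lemma}\label{gauge}
Let $G=I$ or $F$ act faithfully and unitarily on a unitary, strongly rational holomorphic VOA $A$. Suppose that the weights of $A(g)$ lie in $\frac1n\Z$ whenever $g$ has order $n$. Then $A^G$ has a holomorphic extension
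\[
H=A^G\oplus\bigoplus_{[g]\ne[1]}M_g,
\]
where the sum runs over conjugacy classes and $M_g$ is an $A^G$-submodule of $A(g)$.
\end{lemma}

\begin{proof}
Let $\alpha$ be as in (R3), and let $g$ have order $n$. The twist $\theta$ of a simple object supported on the class of $g$ satisfies
\[
\theta^{\pm n}=\prod_{j=0}^{n-1}\alpha(g,g^j,g),
\]
with the sign depending on conventions. This product equals $1$ exactly when $\alpha$ is cohomologically trivial on $\langle g\rangle$. By hypothesis $\theta^n=1$, so $\alpha$ is trivial on all cyclic subgroups.

Now $H^3(F,\C^\times)\cong H^4(F,\Z)$ is the space of quadratic forms on $F\cong\mathbb F_2^2$, and restriction to a cyclic subgroup is evaluation at its generator. Hence $\alpha$ is trivial on $F$. The Sylow subgroups of $I$ are cyclic or conjugate to $F$, so $\alpha$ is trivial on $G$.

The group algebra $\C[G]$, with its natural grading and the conjugation action, is a Lagrangian algebra in $Z(\Vect_G)$. It has one simple summand for each conjugacy class, and the summand for the identity is the unit. By (R2), it gives the required extension.
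\end{proof}

\subsection*{2. The moonshine module}

Shimakura \cite{Shi} constructed $V^\natural$ from three copies of $V_{\sqrt2E_8}^+$. We need an analogue in which the group being gauged lies in $K$.

\begin{proposition}\label{moonshine}
There is a conformal inclusion $(E^I)^{\otimes3}\subset V^\natural$.
\end{proposition}

\begin{proof}
Let $I$ act diagonally on $A=E^{\otimes3}$, so that $A(g)=E(g)^{\otimes3}$. For each of $n=2,3,5$ we have
\[
3h_n=1+\frac1n.
\]
By Lemma~\ref{data}(c), if $g$ has order $n>1$, then the weights of $A(g)$ lie in $\frac1n\Z$ and exceed $1$. Lemma~\ref{gauge} gives a holomorphic extension $H\supset A^I$ of central charge $24$ with $H_1=A_1^I$. This space is zero by Lemma~\ref{data}(a).

We have $(E^I)^{\otimes3}\subset A^I\subset H$. By Lemma~\ref{data}(b), each of the three tensor factors contains an Ising vector, and these vectors are mutually orthogonal. Hence $H\cong V^\natural$ by (R4).
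\end{proof}

\subsection*{3. The Leech lattice and its neighbor with roots $A_1^{24}$}

\begin{proposition}\label{leech}
If $\Gamma$ is the Leech lattice or the Niemeier lattice with root system $A_1^{24}$, then $V_\Gamma$ has property $(\ast)$.
\end{proposition}

\begin{proof}
Let $R=\C^{16}$ be the direct sum of the five irreducible representations of $I$, of dimensions $1,3,3,4,5$. Use an orthonormal basis adapted to this decomposition. Then $I\subset SU(16)$ acts on $W=V_{D_{16}^+}$ through the root subsystem $A_{15}\subset D_{16}$, and
\[
W_1=\textstyle\bigwedge^2R\ \oplus\ (R\otimes R^*)\ \oplus\ \bigwedge^2R^*.
\]
The five summands of $R$ are orthogonal representations and are pairwise inequivalent. Hence $\dim W_1^I=5$.

Elements of order $2,3,5$ have traces $0,1,1$ on $R$. They are therefore conjugate in $SU(16)$ to $\exp(2\pi i\mu)$, with $\mu$ as in the table below. Exponents denote repeated coordinates, and $\pm$ means that both signs occur with the stated multiplicity.
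\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c}
n&\mu&\sum\mu_i^2&\sum(\frac12-|\mu_i|)^2\\\hline
2&(0^8,(\pm\frac12)^4)&2&2\\
3&(0^6,(\pm\frac13)^5)&10/9&16/9\\
5&(0^4,(\pm\frac15)^3,(\pm\frac25)^3)&6/5&8/5
\end{array}
\]
The last two columns are the minimal norms in $\Z^{16}+\mu$ and in $(\Z+\frac12)^{16}+\mu$. The union of these two sets contains $D_{16}^++\mu$, and $n\mu\in D_{16}^+$. By \eqref{twisted}, the lowest weights of $W(g)$ are $1,\frac59,\frac35$ for $n=2,3,5$, and all weights are congruent to the lowest one modulo $\frac1n\Z$. For $n=3,5$ the lowest space is one-dimensional.

Let $I$ act diagonally on $A=E\otimes W$. By Lemma~\ref{data}(c), the weights of $A(g)$ lie in
\[
\tfrac32+\tfrac12\Z_{\ge0},\qquad 1+\tfrac13\Z_{\ge0},\qquad 1+\tfrac15\Z_{\ge0}
\]
for $n=2,3,5$. The weight-one spaces have dimensions at most $0$, $9$, $5$ respectively. Let $H$ be the extension given by Lemma~\ref{gauge}. The group $I$ has one class of order $3$ and two classes of order $5$, so
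\[
5\le\dim H_1\le5+9+5+5=24.
\]
Thus $H\cong V_\Lambda$ by (R4). Since $E^I\otimes W^I\subset H$, this proves the first case.

For the second case, let $x\in D_{16}$ have coordinate $1$ on a three-dimensional summand and on the five-dimensional summand of $R$, and $0$ elsewhere. It has norm $8$, and the current $x(-1)\one$ is $I$-invariant. In $W$, the vectors of weight $4$ on which $x_{(0)}$ acts by $8$ are the multiples of $e^x$. Since $I$ is perfect, it fixes $e^x$.

Now regard $x$ as an element of $H_1=\Lambda\otimes\C$. By unitarity, $x_{(0)}$ has real eigenvalues on $H$, so $x\in\Lambda\otimes\R$. The vector $e^x\in H$ has weight $4$ and eigenvalue $8$. Hence some $\lambda\in\Lambda$ satisfies $(\lambda,\lambda)\le8$ and $(\lambda,x)=8$. The Cauchy--Schwarz inequality forces $x=\lambda\in\Lambda$.

Put $\Lambda_0=\{\lambda\in\Lambda:(\lambda,x)\in2\Z\}$. The class of a norm-$8$ vector in $\Lambda/2\Lambda$ contains exactly $48$ vectors of norm $8$, and they form $24$ mutually orthogonal pairs. So $\Lambda_0+\Z\frac x2$ is the Niemeier lattice with root system $A_1^{24}$. The involution $\sigma=\exp(\pi ix_{(0)})$ fixes $E^I$ pointwise and preserves $W^I$. Therefore
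\[
E^I\otimes(W^I)^\sigma\subset V_\Lambda^\sigma=V_{\Lambda_0}\subset V_{\Lambda_0+\Z x/2},
\]
which proves the second case.
\end{proof}

\subsection*{4. The remaining lattices}

Let $N$ be the lattice with basis $a_1,a_2,b_1,b_2,d,v$ and the following inner products. The first five vectors are simple roots of $A_2\oplus A_2\oplus A_1$, and
\begin{equation}\label{N}
(v,v)=4,\qquad (v,a_1)=(v,b_1)=(v,d)=1,\qquad (v,a_2)=(v,b_2)=0.
\end{equation}
We will see that $N$ is the orthogonal complement in $E_8$ of a Cartan subalgebra of $U_1$. For this passage to rank six, compare \cite{Arh1,Arh4}.

\begin{proposition}\label{lattices}
If an even unimodular lattice $\Gamma$ contains $N$, then $V_\Gamma$ and $\widetilde V_\Gamma$ have property $(\ast)$. Every even unimodular lattice of rank $8$, $16$ or $24$, other than the two in Proposition~\ref{leech}, contains $N$.
\end{proposition}

\begin{proof}
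Let $T\subset K$ be the maximal torus containing the circle generated by $\varpi$. Let $w\in SO(3)$ be a half-turn inverting this circle. Then $w$ inverts all of $T$. By \eqref{grading}, its fixed subalgebra in $\mathfrak e_8$ has dimension $120$, so it is the involution of type $D_8$, whose symmetric space has rank $8$. Hence $\operatorname{Lie}T$ lies in a Cartan subalgebra on which $w=-1$. Identify $E$ with $V_{E_8}$ using this Cartan subalgebra, with $\varpi$ dominant. Then $w$ is a lift of $-1$.

The coroot $\beta$ of the level-one factor of $U_1$ is a root of $E_8$. The coroot of the other factor is $2\varpi-\beta$, which is orthogonal to $\beta$. Hence $(\varpi,\beta)=1$. The $40$ roots with this property are the weights of $\bigwedge^2\C^5\otimes\C^4$ for the Levi subalgebra of type $A_4\oplus A_3$. They form one orbit under the stabilizer of $\varpi$ in the Weyl group, so we may take $\beta=\alpha_5$.

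The sublattice orthogonal to $\varpi$ and $\alpha_5$ consists of the vectors $\sum x_i\alpha_i$ with $x_5=0$ and $x_4+x_6=0$. It has the basis
\[
(a_1,a_2,b_1,b_2,d,v)=(\alpha_3,\ \alpha_1,\ -\alpha_7,\ -\alpha_8,\ \alpha_2,\ \alpha_6-\alpha_4),
\]
which satisfies \eqref{N}. So this sublattice is $N$, and $N\subset A_4\oplus A_3$.

Let $L$ be the orthogonal complement of $N$ in $E_8$. The torus $T$ is the group of characters of $E_8/N$. For $m\ge1$, let $G_m\subset K$ be the finite group generated by $w$ and the characters of $E_8/(N\oplus mL)$. All lifts of $-1$ to a lattice VOA are conjugate, so
\[
E^{G_m}\cong V_{N\oplus mL}^+.
\]

Suppose $N\subset\Gamma$, with $\Gamma$ of rank $8r$. The lattices $\Gamma$ and $E_8^{\oplus r}$ are in the same genus, so they are isometric over $\Q$. By Witt cancellation, the orthogonal complement of $N$ in $\Gamma\otimes\Q$ contains a copy of $L\otimes\Q$. Hence $\Gamma$ has a finite-index sublattice $N\oplus mL\oplus M$, for some $m$ and some even lattice $M$. This gives a conformal inclusion
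\[
E^{G_m}\otimes V_M^+\subset V_\Gamma^+,
\]
which proves the first assertion.

For the second assertion, inspect the root systems of the lattices in question. All of them contain $A_4\oplus A_3$, except for $A_2^{12}$, $A_3^8$ and $D_4^6$. In these three cases take, respectively, a glue word of weight $6$, the glue word $(3,2,0,0,1,0,1,1)$, and a glue word of weight $4$. Let $v$ be the corresponding sum of minuscule fundamental weights. Its norm is
\[
6\cdot\tfrac23=4,\qquad 4\cdot\tfrac34+1=4,\qquad 4\cdot1=4
\]
respectively. In at least three components of the root system, $v$ projects to the fundamental weight of an end node. Let $a_1,b_1,d$ be the simple roots at three such nodes, and let $a_2,b_2$ be the simple roots adjacent to $a_1,b_1$. Then \eqref{N} holds.
\end{proof}

If $\Gamma$ has root system $A_1^{24}$, then $\widetilde V_\Gamma\cong V_\Lambda$ \cite{DGM}. Also $\widetilde V_\Lambda=V^\natural$. So Propositions~\ref{moonshine}--\ref{lattices} give $(\ast)$ for every $H$ in Theorem~\ref{main}(b).

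\subsection*{5. Central charges from $32$ on}

\begin{proposition}\label{large}
Let $c\ge32$ be divisible by $8$. There is a holomorphic VOA $H$ of central charge $c$, with a conformal inclusion $E^F\otimes D\subset H$, such that $D$ is unitary and strongly rational, $D_1=0$ and $H_1=E_1^F$.
\end{proposition}

\begin{proof}
Put $\ell=c-8$. Doubly even self-dual binary codes of minimum weight $8$ exist in lengths $24$, $32$ and $40$. By taking direct sums, there is one of length $\ell$. Construction A turns it into an even unimodular lattice $\Gamma$ whose only roots are $\pm\beta_1,\dots,\pm\beta_\ell$. The $\beta_i$ are mutually orthogonal, and
\[
\tfrac12\textstyle\sum_i\beta_i\ \in\ \Gamma\ \subset\ \bigoplus_i\frac12\Z\beta_i.
\]
So the diagonal $\mathfrak{sl}_2$ in $(V_\Gamma)_1=\mathfrak{sl}_2^{\oplus\ell}$ generates an action of $SO(3)$ on $V_\Gamma$. Put $D=V_\Gamma^F$. Then $D_1=0$, because spin $1$ has no $F$-invariant vector.

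An involution $g\in F$ is conjugate to $\exp(2\pi i\mu_{(0)})$ with $\mu=\frac14\sum\beta_i$. Every vector of $\Gamma+\mu$ has all its coefficients in $\frac14+\frac12\Z$, and $2\mu\in\Gamma$. By \eqref{twisted}, the weights of $V_\Gamma(g)$ lie in $\frac\ell{16}+\frac12\Z_{\ge0}$. Hence the weights of $E(g)\otimes V_\Gamma(g)$ lie in $\frac12\Z$ and are at least $2$. Apply Lemma~\ref{gauge} to the diagonal action of $F$ on $E\otimes V_\Gamma$.
\end{proof}

\section*{Exactly two exceptional central charges}

The normalized Gauss sum of a unitary Drinfeld center is $1$. So the central charge of a Haagerup VOA is a positive multiple of $8$. By (R2), its nonvacuum lowest weights are positive. At $c=8$, Evans and Gannon showed that this forces $\dim V_1\ge6$ \cite[Section~2.4]{EG}; see also \cite{Arh1}.

For $c=16$ we pair the characters of $V$ with the derivatives of the characters of $U$. Residue pairings of this kind are standard, and they are used at $c=8$ in \cite{Arh1}.

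\begin{proposition}\label{sixteen}
Every Haagerup VOA $V$ of central charge $16$ has $\dim V_1\ge12$.
\end{proposition}

\begin{proof}
We use the modular data of $\ZZ$ in the form given in \cite{EG}. The simple objects are $\one,b,a,c_0,c_1,c_2$ and $d_l$ for $l\in(\Z/13)^\times/\{\pm1\}$. Their twists are
\[
1,\ 1,\ 1,\ 1,\ e^{2\pi i/3},\ e^{-2\pi i/3},\ e^{2\pi i\,6l^2/13}.
\]
The matrix $S$ is real orthogonal, and it is unchanged by exchanging $c_1$ and $c_2$. Moreover
\[
S_{d_l,d_m}=-\frac2{\sqrt{13}}\cos\frac{2\pi lm}{13},
\]
and the other entries of row $d_l$ do not depend on $l$.

Let $X\mapsto X'$ be the permutation that exchanges $c_1$ and $c_2$, sends $d_l$ to $d_{5l}$, and fixes the other objects. Since $5^2\equiv-1\pmod{13}$, it preserves $S$ and inverts every twist.

Write $V^X$ and $U^X$ for the simple modules labelled by $X$, and $\chi^V_X$ and $\chi^U_X$ for their characters. Both character vectors transform by $S$ under $\tau\mapsto-1/\tau$ \cite{Zhu,YZH}. The two central charges add up to $24$. Therefore
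\[
f(\tau)=\sum_X\chi^V_X(\tau)\;q\frac{d}{dq}\chi^U_{X'}(\tau)
\]
is a weakly holomorphic modular form of weight $2$ for $SL_2(\Z)$. Its constant term vanishes, so
\[
\sum_X\sum_h\Bigl(h-\frac13\Bigr)\dim(U^{X'})_h\,\dim(V^X)_{1-h}=0.
\]
The terms with $X=\one$ contribute $-\frac13\dim V_1+\frac23\cdot6$. By (R1), all weights of the other $U$-modules are at least $\frac13$, so the remaining terms are nonnegative. Hence $\frac13\dim V_1\ge4$.
\end{proof}

\section*{The categorical identification}

It remains to pass from $(\ast)$ to a Haagerup subalgebra. The underlying principle, that a symmetry survives the gauging of a second symmetry commuting with it, is familiar. See \cite{MR,GR} for the dictionary between symmetries and conformal subalgebras. Here is the precise form that we need.

\begin{proposition}\label{transfer}
Let $G\subset K$ be finite, let $k\ge1$, and let $D$ be unitary and strongly rational. Put
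\[
A=(U^G)^{\otimes k}\otimes D,\qquad B=(E^G)^{\otimes k}\otimes D.
\]
Then every holomorphic conformal extension $H\supset B$ has a unitary, strongly rational conformal subalgebra $V$ such that
\[
V\cap B=A,\qquad \Rep(V)\simeq_{\mathrm{ribbon}}\ZZ^{\boxtimes k},\qquad \Rep(V)_H\simeq\HH^{\boxtimes k}.
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{action}, every $U$-module has a canonical $G$-equivariant structure. All module maps and all intertwining operators respect these structures. This defines a fully faithful braided tensor functor from $\Rep(U)$ to the category of $G$-equivariant untwisted $U$-modules. Composing with the equivalence in (R3) gives a fully faithful braided tensor functor
\[
\Phi:\ZZ\longrightarrow\Rep(U^G),\qquad \Phi(M)=M^G.
\]
It preserves the twist $e^{2\pi iL_0}$. Its tensor structure is given by restricting intertwining operators, so it sends the algebra $E$ to the algebra $E^G$.

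It follows that $\Rep(A)$ contains $\ZZ^{\boxtimes k}$ as a full modular subcategory. By M\"uger's factorization theorem \cite{Mug},
\[
\Rep(A)\simeq\ZZ^{\boxtimes k}\boxtimes\DD
\]
as ribbon categories, where the modular category $\DD$ is the centralizer of the first factor. In this factorization, $B$ is the algebra $P\boxtimes\one$, where $P=E^{\boxtimes k}$ is Lagrangian in $\ZZ^{\boxtimes k}$.

The only simple local $P$-module is $P$ itself. So $Y\mapsto P\boxtimes Y$ is a ribbon equivalence $\DD\to\Rep(B)$. The extension $H$ is a Lagrangian algebra in $\Rep(B)$. Hence there is a Lagrangian algebra $Y\in\DD$ with
\[
H\cong P\boxtimes Y
\]
as algebras over $B$, and therefore as algebras in $\Rep(A)$.

Define $V=\one\boxtimes Y\subset H$. This is a connected \'etale subalgebra, so it is a unitary, strongly rational VOA by (R2). It meets $B=P\boxtimes\one$ in $\one\boxtimes\one=A$.

Since $Y$ is Lagrangian, $X\mapsto X\boxtimes Y$ is a ribbon equivalence $\ZZ^{\boxtimes k}\to\Rep(V)$. It carries the algebra $P$ to $H$. Therefore $\Rep(V)_H\simeq(\ZZ^{\boxtimes k})_P\simeq\HH^{\boxtimes k}$.
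\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
(a) Apply Proposition~\ref{transfer} to the inclusion of Proposition~\ref{moonshine}, with $G=I$ and $D=(E^I)^{\otimes(3-k)}$. This $D$ is unitary and strongly rational by (R3).

(b) Each $H$ has property $(\ast)$, so Proposition~\ref{transfer} applies with $k=1$.

(c) The previous section shows that $c$ must be a positive multiple of $8$, and that $V_1\ne0$ when $c=8$ or $16$. For $c=24$, use (a) with $k=1$ and the fact that $V^\natural_1=0$.

For $c\ge32$, apply Proposition~\ref{transfer} with $k=1$ to the inclusion $B=E^F\otimes D\subset H$ of Proposition~\ref{large}. Since $H_1=B_1$, we obtain
\[
V_1=(V\cap B)_1=U_1^F\oplus D_1=U_1^F.
\]
The $SO(3)$-module $U_1$ is the sum of two copies of spin $1$, so $U_1^F=0$.
\end{proof}

In particular, the case $k=1$ of part (a) gives a unitary, strongly rational VOA $V$ with
\[
\boxed{V\subset V^\natural,\qquad c(V)=24,\qquad V_1=0,\qquad \Rep(V)\simeq_{\mathrm{ribbon}}Z(\HH_3).}
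\]

\end{document}
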